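# Dense forests from grids: the sharp visibility law and explicit constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n=d+1$. Shirandami showed that almost every union of $k>d^2$ rotated grids in $\mathbb R^n$ is a dense forest with visibility exponent at most $d+d^2n/(k-d^2)$. We lower the exponent to $d+dn/(k-d)$, in the full range $k>d$. A Khintchine-type zero–one law shows that this is sharp, for all lattices when $n\ge3$ and for almost all lattices when $n=2$. We also give explicit unions of $k$ lattices that attain this exponent with no logarithmic loss. Thinning them gives, in every dimension and for every $\eta>0$, an explicit uniformly discrete forest with visibility $O(\varepsilon^{-d-\eta})$.

## 1. Introduction

Throughout, $n\ge2$ and $d=n-1$. For $F\subset\mathbb R^n$, let $V_F(\varepsilon)$ be the supremum of the lengths of line segments at distance at least $\varepsilon$ from $F$. The set $F$ is a *dense forest* if $V_F(\varepsilon)<\infty$ for all $\varepsilon>0$. If $F$ has finite density, then $V_F(\varepsilon)\gg\varepsilon^{-d}$. A *grid* is a translate of a full-rank lattice. A set is *uniformly discrete* if the distances between its distinct points have a positive lower bound.

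### Previous results

**Random unions of grids.** Adiceam, Solomon and Weiss [ASW, Theorem 1.4] obtained $V_F(\varepsilon)\ll\varepsilon^{-d-d^2n/(s-d)-\delta}$ for almost every member of a special family of unions of $ns$ lattices. Shirandami [Sh, Theorem 1.2] proved that, for any $k>d^2$ lattices, almost all rotations and all translations, the union satisfies
$$V_F(\varepsilon)\ll\varepsilon^{-d-\frac{d^2n}{k-d^2}-\delta}\qquad(\delta>0).\tag{1}$$
To my knowledge this is the best previous bound for unions of $k$ grids.

**Explicit unions of grids.** Peres's union of three planar lattices [Bi] has visibility $O(\varepsilon^{-3})$ by [ASW]. There is also an explicit uniformly discrete union of three planar grids with visibility $O(\varepsilon^{-5-\eta})$ [ASW, Theorem 1.3].

**Other forests.** Solomon and Weiss [SW] gave explicit uniformly discrete forests in all dimensions, without a visibility bound. Alon [Al] gave a probabilistic uniformly discrete planar forest with visibility $\varepsilon^{-1-o(1)}$. Tsokanos [T] gave deterministic forests within logarithmic factors of $\varepsilon^{-d}$, which are not uniformly discrete. Kashkan [K] obtained $O(\varepsilon^{-d}\log(1/\varepsilon))$ probabilistically. The problem of finding forests that are at once explicit, uniformly discrete and close to optimal is raised in [ASW, §1] and again in [Sh, §1]. See [Ad] for a survey.

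### New results

For $k\ge n$ put
$$\kappa=\frac{dn}{k-d},\qquad \tau=d+\kappa=\frac{d(k+1)}{k-d}.$$

**Theorem 1 (sharp metric law).** Let $k\ge n$, let $\Lambda_i=M_i\mathbb Z^n$ with $M_i\in\mathrm{GL}_n(\mathbb R)$, and let $\phi:[1,\infty)\to[1,\infty)$ be non-decreasing. Write
$$F=\bigcup_{i=1}^k(R_i\Lambda_i+g_i),\qquad \Sigma(\phi)=\sum_{l\ge1}\phi(2^l)^{-(k-d)}.$$
For Haar-almost every $(R_1,\dots,R_k)\in \mathrm{SO}(n)^k$ and all $g_1,\dots,g_k\in\mathbb R^n$,
$$\limsup_{\varepsilon\to0}\frac{V_F(\varepsilon)}{\varepsilon^{-\tau}\phi(1/\varepsilon)}=\begin{cases}0&\text{if }\Sigma(\phi)<\infty,\\ \infty&\text{if }\Sigma(\phi)=\infty\text{ and }n\ge3.\end{cases}$$
For $n=2$, the divergence conclusion holds for Lebesgue-almost every $(M_1,\dots,M_k)$.

In particular, almost surely
$$V_F(\varepsilon)\ll\varepsilon^{-\tau}(\log(1/\varepsilon))^{1/(k-d)+\delta}.$$
Wherever the divergence half applies, this fails for $\delta=0$.

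For every $n\ge3$, both the exponent and the range of $k$ improve on (1). For example, in $\mathbb R^3$ the exponents for $k=3,4,5$ are $8,5,4$. The bound (1) starts at $k=5$, with exponent $14$. For $n=2$ the exponent agrees with (1), and the logarithmic refinement and the sharpness are new.

For the explicit construction, let $K\subset\mathbb R$ be a cyclic Galois number field of degree $n$. One may take the degree-$n$ subfield of $\mathbb Q(\cos(2\pi/p))$, where $p\equiv1\pmod{2n}$ is prime. Let $\mathcal O$ be its ring of integers and $\sigma$ a generator of its Galois group. For $i=1,2,\dots$ define the lattice
$$\mathcal L_i=\{(x,\ i\,\sigma x,\ i^2\sigma^2x,\ \dots,\ i^d\sigma^dx):x\in\mathcal O\}.\tag{2}$$

**Theorem 2 (explicit grids).** For every $k\ge n$ there is $C=C(K,k)$ with the following property. For all $g_i\in\mathbb R^n$ and $0<\varepsilon\le1$, the set $F=\bigcup_{i=1}^k(\mathcal L_i+g_i)$ meets every convex body that contains a ball of radius $\varepsilon$ and has volume at least $C\varepsilon^{-\kappa}$. In particular,
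$$V_F(\varepsilon)\ll\varepsilon^{-\tau}.$$

By Theorem 1 with $\phi=1$, almost no union of $k$ grids satisfies this bound. In the plane one may take $\mathcal L_i=\{(a+b\sqrt2,\ i(a-b\sqrt2)):a,b\in\mathbb Z\}$. The visibility is then $O(\varepsilon^{-(k+1)/(k-1)})$.

**Theorem 3 (explicit, uniformly discrete, nearly optimal).** Let $n\ge2$ and $0<\eta\le1$. The set $Y\subset\mathbb R^n$ defined in (5) below is uniformly discrete. There is a constant $C$ such that, for all $0<\varepsilon\le1$, it meets every convex body that contains a ball of radius $\varepsilon$ and has volume at least $C\varepsilon^{-\eta}$. In particular,
$$V_Y(\varepsilon)\ll\varepsilon^{-d-\eta}.$$

**Theorem 4 (obstructions).** Let $F$ be any union of $k$ grids in $\mathbb R^n$.

(a) If $k\le d$, then $F$ is not a dense forest. If $k\ge n$, then $\limsup_{\varepsilon\to0}\varepsilon^{\gamma}V_F(\varepsilon)>0$ for $\gamma=d+d/(n^{k-d}-1)$.

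(b) If $n=2$ and $F$ is uniformly discrete, then $V_F(\varepsilon)\gg\varepsilon^{-2}$ for all small $\varepsilon$.

Thus the range $k\ge n$ is best possible, and no finite union of grids has visibility $\varepsilon^{-d-o(1)}$. Part (b) shows that in the plane Theorem 3 cannot be achieved by unions of whole grids when $\eta<1$.

Two questions remain open here. One is the divergence half of Theorem 1 for every fixed tuple of planar lattices. The other is the best exponent over all unions of $k$ grids, which lies in $[\gamma,\tau]$.

**Notation.** We write $|\cdot|$ for the Euclidean norm, $B$ for the closed unit ball and $\Lambda^*$ for the dual lattice. Implied constants may depend on the fixed data, such as $n$, $k$, $\eta$ and the lattices, but never on the scale.

## 2. Duality

As in [ASW], we detect empty regions by short dual vectors. We use Banaszczyk's transference theorem [Ba]: for a lattice $L\subset\mathbb R^n$, the covering radius of $L$ times the length of a shortest nonzero vector of $L^*$ is at most $n/2$.

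An ellipsoid will be written $a+SB$, with $S$ symmetric positive definite.

**Lemma 5.** If $a+SB$ misses the grid $\Lambda+g$, then some nonzero $q\in\Lambda^*$ has $|Sq|\le n/2$.

*Proof.* The lattice $S^{-1}\Lambda$ has covering radius at least $1$, and its dual is $S\Lambda^*$. ∎

A *$(Q,T)$-resonance* of lattices $\Lambda_1,\dots,\Lambda_k$ consists of a unit vector $b$ and nonzero vectors $q_i\in\Lambda_i^*$ such that
$$|q_i|\le Q,\qquad |q_i\cdot b|\le1/T\qquad(1\le i\le k).$$

**Lemma 6.** Let $F=\bigcup_{i=1}^k(\Lambda_i+g_i)$.

(a) If $V_F(\varepsilon)>T\ge\varepsilon$, then there is an $(n/\varepsilon,T/n)$-resonance.

(b) If there is a $(Q,T)$-resonance, then $V_F(1/(8kQ))\ge T/(4k)$.

*Proof.* (a) Take a segment of length $T$ and direction $b$ at distance at least $\varepsilon$ from $F$. The concentric ellipsoid with semi-axis $T/2$ along $b$ and all other semi-axes $\varepsilon/2$ misses $F$. Apply Lemma 5 to each grid.

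(b) Choose a line orthogonal to none of the $q_i$. For each $i$, the points $a$ of this line with $\operatorname{dist}(q_i\cdot(a-g_i),\mathbb Z)<1/(4k)$ have density $1/(2k)$. Hence some $a$ satisfies none of these $k$ inequalities.

For $|t|\le T/(8k)$ we then have $\operatorname{dist}(q_i\cdot(a+tb-g_i),\mathbb Z)\ge1/(8k)$. Since $q_i\cdot\Lambda_i\subset\mathbb Z$, the point $a+tb$ is at distance at least $1/(8kQ)$ from each grid. ∎

We also use John's theorem: every convex body $\mathcal C$ satisfies $a+SB\subset\mathcal C\subset a+nSB$ for some ellipsoid. If $\mathcal C$ contains a ball of radius $\varepsilon$, it follows that
$$\text{all eigenvalues of }S\text{ are at least }\varepsilon/n,\qquad \det S\gg\operatorname{vol}\mathcal C.\tag{3}$$

## 3. Explicit grids

**Proposition 7.** Let $k\ge n$. Suppose that a convex body $\mathcal B=-\mathcal B\subset QB$ contains a nonzero vector of each of $\mathcal L_1^*,\dots,\mathcal L_k^*$. Then $\operatorname{vol}\mathcal B\gg Q^{-\kappa}$.

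*Proof.* Let $\mathcal O^\vee\subset K$ be the dual of $\mathcal O$ under the trace form. By (2), the given vectors have the form
$$q_i=(u_i,\ i^{-1}\sigma u_i,\ \dots,\ i^{-d}\sigma^du_i),\qquad 0\ne u_i\in\mathcal O^\vee .$$
All conjugates of $u_i$ are $O(Q)$, and $Q\gg1$. For $c=(c_1,\dots,c_k)\in\mathcal O^k$ and $m\ge0$, put
$$w_m=\sum_{i=1}^kc_i\,i^{-m}\sigma^m(u_i)\in K.$$

*Step 1: choice of $c$.* Siegel's lemma says that $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients bounded by $A\ge1$, have a nonzero integer solution bounded by $(NA)^{M/(N-M)}$.

Write the conditions $w_0=\dots=w_{d-1}=0$ in an integral basis of $\mathcal O$ and clear a fixed denominator. They become $nd$ equations in $nk$ unknowns, with integer coefficients $O(Q)$. So they have a solution $c\ne0$ for which all conjugates of all $c_i$ have modulus at most
$$C_0\ll Q^{d/(k-d)}.$$

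*Step 2: the first nonzero term.* Since $\sigma^n=1$,
$$w_{nl}=\sum_{i=1}^k(c_iu_i)(i^{-n})^l\qquad(0\le l<k).$$
The numbers $i^{-n}$ are distinct and the $c_iu_i$ are not all zero. By Vandermonde's determinant, one of these sums is nonzero.

Let $r$ be the least index with $w_r\ne0$. Then $d\le r\le n(k-1)$. The number $w_r$ lies in the fixed fractional ideal $(k!)^{-nk}\mathcal O^\vee$, so
$$|N_{K/\mathbb Q}(w_r)|\gg1.\tag{4}$$

*Step 3: a triangular matrix.* For $m\ge0$ define
$$v_m=\sum_{i=1}^k\sigma^{-m}(c_i)\,i^{-m}q_i=\big(\sigma^{-m}w_m,\ \sigma^{-m}w_{m+1},\ \dots,\ \sigma^{-m}w_{m+d}\big).$$
By convexity and symmetry, $v_m\in kC_0\mathcal B$.

By the minimality of $r$, the matrix with rows $v_r,v_{r-1},\dots,v_{r-d}$ is upper triangular. Its diagonal entries are $\sigma^{j-r}w_r$ for $0\le j\le d$, so its determinant is $N_{K/\mathbb Q}(w_r)$.

By (4), the convex hull of these rows and their negatives has volume $\gg1$. It lies in $kC_0\mathcal B$. Therefore $\operatorname{vol}\mathcal B\gg C_0^{-n}\gg Q^{-\kappa}$. ∎

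*Proof of Theorem 2.* Suppose that a convex body $\mathcal C$ contains a ball of radius $\varepsilon$ and misses $F$. Take $S$ as in (3). By Lemma 5, the body $\mathcal B=\{q:|Sq|\le n/2\}$ contains a nonzero vector of each $\mathcal L_i^*$. It lies in a ball of radius $O(1/\varepsilon)$ and has volume $O(1/\operatorname{vol}\mathcal C)$. Proposition 7 gives $\operatorname{vol}\mathcal C\ll\varepsilon^{-\kappa}$.

For the visibility bound, apply this to the closed $\varepsilon/2$-neighbourhood of a segment of length $T$. Its volume is $\gg T\varepsilon^d$. ∎

*Remark.* Lattices from totally real fields were used for axis-parallel boxes by Simmons and Solomon [SS]. Step 2 is the Vandermonde argument familiar from the BCH bound in coding theory. The array $(i^{-m}\sigma^mu_i)$ has the shape that defines linearized Reed–Solomon codes [M].

## 4. An explicit uniformly discrete forest

We take several dilates of each lattice (2) and delete every point that is too close to another of these lattices.

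### Construction

Fix $0<\eta\le1$ and make the following choices.

- Take an integer $k\ge d+4dn/\eta$, so that $\kappa\le\eta/4$.
- Take a prime $p$ with $s:=(p-1)/2>1+4n^2/\eta$, and put $\vartheta=2+2\cos(2\pi/p)$. Then $\vartheta>1$ has degree $s$, and all its conjugates are positive.
- Put $N=k^2s$. For $1\le\nu\le N$, let $i(\nu)\in\{1,\dots,k\}$ be congruent to $\nu$ modulo $k$. Set $t_\nu=\vartheta^{2^\nu}$ and $L_\nu=t_\nu\mathcal L_{i(\nu)}$.
- Fix a basis $\mathcal H_j$ of $\mathcal L_j^*$ for each $j\le k$. Let $h_{\max}$ be the greatest length of a vector in these bases, and put $\rho=1/(36Nh_{\max})$.

Define
$$Y=\bigcup_{\nu=1}^N\{x\in L_\nu:\ \operatorname{dist}(x,L_\mu)\ge\rho\text{ for all }\mu\ne\nu\}.\tag{5}$$
Each $L_\nu$ is uniformly discrete, and points retained from different lattices are at least $\rho$ apart. So $Y$ is uniformly discrete.

### Proof of Theorem 3

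We prove the following claim.

> There is $\varepsilon_0\in(0,1]$ such that, for $\varepsilon\le\varepsilon_0$, the set $Y$ meets every ellipsoid $a+SB$ with all semi-axes at least $\varepsilon$ and $\det S\ge\varepsilon^{-\eta}$.

The statement on convex bodies follows from (3) and the claim at scale $\varepsilon_0\varepsilon/n$. The visibility bound then follows as in Section 3.

Suppose that $\varepsilon$ is small and that such an ellipsoid misses $Y$. By shrinking its semi-axes towards $\varepsilon$, we may assume $\det S=\varepsilon^{-\eta}$. Put $\|q\|_S=|Sq|$ and $X=\varepsilon^{-\eta/(2n)}$. The largest eigenvalue $H$ of $S$ satisfies
$$X^2\le H\le\varepsilon^{-d-\eta}\le\varepsilon^{-n}.$$
For each $j\le k$, choose $h_j\in\mathcal H_j$ maximizing $\|h_j\|_S$. Since $\mathcal H_j$ is a fixed basis of $\mathbb R^n$, we have $\|h_j\|_S\asymp H$.

**Step 1: one dual lattice has no short vector.** The body $\{\|q\|_S\le X\}$ lies in $(X/\varepsilon)B$ and has volume $\asymp\varepsilon^{\eta/2}$. On the other hand, $(X/\varepsilon)^{-\kappa}\ge\varepsilon^{5\eta/16}$. For small $\varepsilon$, Proposition 7 therefore gives an index $i$ such that
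$$\|q\|_S>X\quad\text{for all nonzero }q\in\mathcal L_i^*.\tag{6}$$

**Step 2: each dilate of this lattice yields an approximate relation.** Fix a Schwartz function $\Phi\ge0$ on $\mathbb R^n$ with
$$\int\Phi=1,\qquad\int|y|^2\Phi(y)\,dy\le\tfrac14,\qquad\operatorname{supp}\widehat\Phi\subset c_nB .$$
To obtain one, take the squared modulus of the Fourier transform of a bump function, then rescale and normalize.

Put $D=64N^2$ and $f(t)=2\cos^{2D}(\pi t)$. This is a nonnegative $1$-periodic trigonometric polynomial of degree $D$. Its mean is
$$\widehat f(0)=2\binom{2D}D4^{-D}\le\frac2{\sqrt D}=\frac1{4N}.$$
Since $f(t)\ge2(1-D\pi^2t^2)$, we have $f\ge1$ within distance $1/(36N)$ of the integers. Consequently,
$$\operatorname{dist}(x,L_\mu)<\rho\quad\Longrightarrow\quad f(h_{i(\mu)}\cdot x/t_\mu)\ge1 .$$

Fix $\nu$ with $i(\nu)=i$. Writing $y=S^{-1}(x-a)$, set
$$G(x)=\Phi(y)\Big(1-|y|^2-\sum_{\mu\ne\nu}f(h_{i(\mu)}\cdot x/t_\mu)\Big).$$
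If $x\in L_\nu$ and $G(x)>0$, then $x\in Y\cap(a+SB)$. Hence $\sum_{x\in L_\nu}G(x)\le0$.

Now expand each $f$ in its frequencies $|m|\le D$ and apply Poisson summation over $L_\nu$, whose dual is $t_\nu^{-1}\mathcal L_i^*$. As functions of $x$, both $\Phi(y)$ and $|y|^2\Phi(y)$ have Fourier transform supported in $\{\|\xi\|_S\le c_n\}$. By (6), this set contains no nonzero vector of $L_\nu^*$ when $\varepsilon$ is small. So the part of $G$ in which each $f$ is replaced by its mean contributes exactly
$$\frac{\det S}{\operatorname{covol}L_\nu}\Big(1-\int|y|^2\Phi(y)\,dy-(N-1)\widehat f(0)\Big)>0 .$$

Some term with $m\ne0$ must therefore contribute as well. Thus there are $\mu=\mu(\nu)\ne\nu$, an integer $m_\nu$ with $1\le|m_\nu|\le D$, and $q_\nu\in\mathcal L_i^*$ such that
$$\|q_\nu/t_\nu-m_\nu h_{i(\mu)}/t_\mu\|_S\le c_n.$$

There are $ks$ indices $\nu$ with $i(\nu)=i$. Choose a set $I$ of $s$ of them on which $i(\mu(\nu))$ takes a single value $j$. Then
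$$\|q_\nu-\alpha_\nu h_j\|_S\ll1,\qquad \alpha_\nu=m_\nu\vartheta^{2^\nu-2^{\mu(\nu)}}\qquad(\nu\in I).\tag{7}$$

**Step 3: the relations produce a short dual vector.** The exponents $2^\nu-2^{\mu(\nu)}$ are distinct, because a nonzero difference of two powers of $2$ determines both powers. By Descartes' rule of signs, a nonzero Laurent polynomial with at most $s$ terms has at most $s-1$ positive roots. Since $\vartheta$ has $s$ positive conjugates, the numbers $\alpha_\nu$ $(\nu\in I)$ are linearly independent over $\mathbb Q$. They belong to a finite set independent of the ellipsoid, so the constants below are uniform.

Define $M\ge1$ by $M^{s-1}=HX^{-1/2}$. By the choice of $s$,
$$M\le\varepsilon^{-n/(s-1)}=o(X^{1/2}).$$
The pigeonhole principle gives integers $c_\nu$, not all zero, with $|c_\nu|\le M$, such that $\alpha=\sum_{\nu\in I}c_\nu\alpha_\nu$ satisfies $|\alpha|\ll M^{1-s}$.

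The number $\alpha\in\mathbb Q(\vartheta)$ is nonzero and has bounded denominator. Its images under the other $s-1$ embeddings are $O(M)$. Taking the norm gives $|\alpha|\gg M^{1-s}$. Hence $\|\alpha h_j\|_S\asymp X^{1/2}$.

Put $q=\sum_{\nu\in I} c_\nu q_\nu\in\mathcal L_i^*$. By (7), $\|q-\alpha h_j\|_S\ll M=o(X^{1/2})$. Thus $0<\|q\|_S\le X$ for small $\varepsilon$, contradicting (6). ∎

## 5. The metric law

### 5.1 Convergence

Let $Q,T\ge1$, and fix a $1/(QT)$-net of the unit sphere with $O((QT)^d)$ points. Suppose that the lattices $R_i\Lambda_i$ have a $(Q,T)$-resonance. Then there is a point $b$ of the net such that, for each $i$, some $q\in\Lambda_i^*$ satisfies
$$0<|q|\le Q,\qquad |R_iq\cdot b|\le2/T.$$
For fixed $b$ and $i$, this has probability
$$\ll\sum_{q\in\Lambda_i^*,\ 0<|q|\le Q}\frac1{T|q|}\ll\frac{Q^d}T .$$
By independence, the probability of a $(Q,T)$-resonance is
$$\ll(QT)^d(Q^d/T)^k=(Q^\tau/T)^{k-d}.$$

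Assume $\Sigma(\phi)<\infty$. Fix $c>0$, and take $Q=n2^{l+1}$ and $T=c2^{l\tau}\phi(2^l)$. By Borel–Cantelli, almost surely there is no such resonance for large $l$. For $2^l\le1/\varepsilon<2^{l+1}$ and all translations, Lemma 6(a) then gives
$$V_F(\varepsilon)\le nc\,\varepsilon^{-\tau}\phi(1/\varepsilon).$$
Letting $c\to0$ along a sequence proves the convergence half of Theorem 1.

### 5.2 Divergence: set-up

Assume $\Sigma(\phi)=\infty$. We treat two models together. In each, the random lattices are those with duals $A_i\Gamma_i$, where the matrices $A_i$ are independent.

- **Model I.** Here $n\ge3$, $\Gamma_i=\Lambda_i^*$, and $A_i$ is Haar distributed in $\mathrm{SO}(n)$. Put $L=1$.
- **Model II.** Here $n=2$, $\Gamma_i=\mathbb Z^2$, and $A_i$ has normalized Lebesgue measure on $\{A:\|A\|,\|A^{-1}\|\le L\}$. The norm is the operator norm, and $L\ge2$ is an integer.

It suffices to prove the conclusion almost surely in both models. Indeed, letting $L\to\infty$ in Model II gives it for almost every tuple of matrices. Fubini's theorem then gives the planar assertion of Theorem 1.

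In both models the law of $A_i$ is compactly supported and invariant under right multiplication by $\mathrm{SO}(n)$. So for each unit vector $b$, the vector
$$\beta_i(b)=A_i^{\mathsf T}b/|A_i^{\mathsf T}b|$$
is uniformly distributed on the sphere.

Fix $C\ge1$ and put
$$Q_l=2^l,\qquad T_l=CQ_l^\tau\phi(8kLQ_l),\qquad w_l=\frac1{Q_lT_l},\qquad p_l=Q_l^nw_l,$$
$$\pi_l=w_l^{-d}p_l^k=(Q_l^\tau/T_l)^{k-d}.$$
By the monotonicity of $\phi$, the sequence $w_l$ decreases and $\sum\pi_l=\infty$.

Let $P_{i,l}$ be the set of directions $q/|q|$ of primitive vectors $q\in\Gamma_i$ with $Q_l/2<|q|\le Q_l$. The classical count of primitive lattice points in dilated sectors shows that $\#P_{i,l}\asymp Q_l^n$ for large $l$. It also shows that $P_{i,l}$ equidistributes on the sphere as $l\to\infty$. From now on we consider only large $l$; in particular $w_l\le1/10$.

Fix a spherical cap $U$ of angular diameter $1/10$, and define
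$$N_{i,l}(b)=\#\{u\in P_{i,l}:|u\cdot\beta_i(b)|\le w_l\},\qquad X_l=w_l^{-d}\int_U\prod_{i=1}^kN_{i,l}(b)\,db .$$
The mean $\mathbb EN_{i,l}(b)\asymp p_l$ does not depend on $b$. Hence $\mathbb EX_l\asymp\pi_l$.

If $X_l>0$, there is an $(LQ_l,T_l/L)$-resonance. At $\varepsilon=1/(8kLQ_l)$ and for all translations, Lemma 6(b) then gives
$$V_F(\varepsilon)\gg C\varepsilon^{-\tau}\phi(1/\varepsilon),$$
with implied constant independent of $C$. Since $C$ is arbitrary, it remains to prove that
$$\text{almost surely, }X_l>0\text{ for infinitely many }l.\tag{8}$$

### 5.3 The second moment

**Lemma 8.** $\mathbb E[X_lX_m]\ll\pi_l\pi_m+\mathbf 1_{l=m}\pi_l$.

*Proof.* Assume $l\le m$, and write $w=w_l\ge w'=w_m$. Fix $i$ and drop it from the notation. For $u\in P_l$, $u'\in P_m$ and unit vectors $b,b'$ at angle $\theta\le1/10$, put
$$H_{u,u'}(\theta)=\mathbb P\big(|u\cdot\beta(b)|\le w,\ |u'\cdot\beta(b')|\le w'\big).$$
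This depends on $b,b'$ only through $\theta$. The reason is that the law of $A$ is left invariant under $\mathrm{SO}(n)$ in Model I and under $\mathrm O(2)$ in Model II.

Let $\varphi\in[0,\pi/2]$ be the angle between the lines $\mathbb Ru$ and $\mathbb Ru'$. Changing the sign of $u'$ does not affect $H_{u,u'}$, so we may take $\varphi$ to be the angle between $u$ and $u'$. By primitivity, $\varphi=0$ can occur only if $l=m$.

Define
$$\|H\|_k=\Big(\int_0^{1/10}|H(\theta)|^k\theta^{d-1}\,d\theta\Big)^{1/k}.$$
We shall prove the two estimates
$$H_{u,u'}(\theta)\ll w\min(1,w/\theta)\quad\text{if }\varphi=0,\tag{9}$$
$$\Big\|\sum_{u,u':\ \varphi>0}H_{u,u'}\Big\|_k\ll p_lp_m.\tag{10}$$

These imply the lemma. Since $k>d$, the right side of (9) has norm $O(w^{1+d/k})$. So $\mathbb E[N_l(b)N_m(b')]$, as a function of $\theta$, has norm
$$\ll p_lp_m+\mathbf 1_{l=m}p_lw^{d/k}.$$
The angle between two points of $U$ has density $O(\theta^{d-1})$. Independence and Hölder's inequality now give
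$$\mathbb E[X_lX_m]\ll(ww')^{-d}\big(p_l^kp_m^k+\mathbf 1_{l=m}p_l^kw^d\big)=\pi_l\pi_m+\mathbf 1_{l=m}\pi_l .$$

**Proof of (9) and (10) in Model II.** Write $b=b'\cos\theta+b''\sin\theta$, with $b''$ a unit vector orthogonal to $b'$. The pair $(A^{\mathsf T}b',A^{\mathsf T}b'')$ has bounded density and bounded support. The event defining $H_{u,u'}$ implies
$$|u'\cdot A^{\mathsf T}b'|\le Lw',\qquad|\cos\theta\;u\cdot A^{\mathsf T}b'+\sin\theta\;u\cdot A^{\mathsf T}b''|\le Lw .$$
Hence $H_{u,u'}(\theta)\ll w'\min(1,w/\theta)$, which includes (9).

The angle between $\beta(b)$ and $\beta(b')$ is $O(\theta)$. So $H_{u,u'}(\theta)=0$ unless $\varphi\ll\theta+w$.

Let $q,q'$ be the primitive vectors with directions $u,u'$, and fix $q$. The condition $0<\varphi\le r$ forces $0<|\det(q,q')|\le Q_lQ_mr$. Each integer value of the determinant confines $q'$ to a progression with step $q$, which leaves $O(Q_m/Q_l)$ choices. So there are $O(Q_m^2r)$ such $u'$. The sum in (10) is therefore pointwise
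$$\ll Q_l^2Q_m^2(\theta+w)\,w'\min(1,w/\theta)\ll p_lp_m .$$

**Proof of (9) and (10) in Model I.** Let $v$ be uniform on the sphere, and let $e,e'$ be unit vectors at angle $\alpha\in(0,\pi/2]$. The variable $v\cdot e$ has density $\omega(t)\propto(1-t^2)^{(n-3)/2}$. Given $v\cdot e=t$, we have
$$v\cdot e'=t\cos\alpha+\zeta\sqrt{1-t^2}\,\sin\alpha,$$
where $\zeta\in(-1,1)$ has density proportional to $(1-\zeta^2)^{(n-4)/2}\le(1-\zeta^2)^{-1/2}$.

Write $G_\alpha(t,y)$ for the conditional density of $v\cdot e'$ at $y$. By symmetry, $\omega(t)G_\alpha(t,y)=\omega(y)G_\alpha(y,t)$. The support of $G_\alpha(t,\cdot)$ has endpoints $\sin(\arcsin t\pm\alpha)$. For $|t|\le1/10$ its half-length is between $0.6\alpha$ and $\alpha$, and so
$$G_\alpha(t,y)\ll1/\alpha\quad\text{if }|y-t\cos\alpha|\le0.3\alpha,\tag{11}$$
$$G_\alpha(t,y)\ll\alpha^{-1/2}\sum_\pm|y-\sin(\arcsin t\pm\alpha)|^{-1/2}\quad\text{for all }y.\tag{12}$$

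For $\theta\le10w$, the estimate (9) is the trivial bound $H_{u,u'}\ll w$. For $\theta>10w$, it follows from (11) with $v=Au$ and $\alpha=\theta$.

Next we show that
$$\|H_{u,u'}\|_k\ll ww'/\varphi\qquad(\varphi>0).\tag{13}$$
If $\varphi\le10w$, this follows from $H_{u,u'}\ll w'$. So assume $\varphi>10w$, and put
$$x=Au\cdot b,\qquad y=Au'\cdot b,\qquad z=Au'\cdot b'.$$
Given $Au'$, the vector $Au$ is uniform among the unit vectors at angle $\varphi$ from it, since $n\ge3$. So $x$ has conditional density $G_\varphi(y,x)$. The joint density of $(x,y,z)$ is therefore
$$\omega(z)G_\theta(z,y)G_\varphi(y,x)=\frac{\omega(x)\omega(z)}{\omega(y)}G_\varphi(x,y)G_\theta(z,y).$$
When $|z|\le w'$ we have $|y|\le w'+\theta\le1/5$, so $\omega(y)\gg1$. Thus
$$H_{u,u'}(\theta)\ll\int_{-w}^w\int_{-w'}^{w'}J_{x,z}(\theta)\,dz\,dx,\qquad J_{x,z}(\theta)=\int_{-1}^1G_\varphi(x,y)G_\theta(z,y)\,dy .$$

If $\theta\le\varphi/10$, then $|y-x\cos\varphi|\le w'+\theta+w\le0.3\varphi$ on the support of the integrand. So (11) gives $J_{x,z}(\theta)\ll1/\varphi$.

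If $\theta>\varphi/10$, use (12) together with
$$\int_{-1}^1|y-a|^{-1/2}|y-a'|^{-1/2}\,dy\ll\log\frac4{|a-a'|}\qquad(a,a'\in[-1,1]).$$
This gives
$$J_{x,z}(\theta)\ll\frac1\varphi\sum_{\pm,\pm}\log\frac4{|\sin(\arcsin x\pm\varphi)-\sin(\arcsin z\pm\theta)|}.$$
On $[0,1/10]$, the derivative of $\theta\mapsto\sin(\arcsin z\pm\theta)$ has modulus at least $1/2$. So each logarithm has norm $O(1)$, uniformly in $x,z,\varphi$.

Combining the two ranges of $\theta$ gives $\|J_{x,z}\|_k\ll1/\varphi$. Minkowski's integral inequality now yields (13).

It remains to sum (13). Fix $u=q/|q|$ and write $u'=q'/|q'|$. For $\varphi>0$,
$$\frac1\varphi\le\frac{Q_m}{\operatorname{dist}(q',\mathbb Rq)},\qquad\operatorname{dist}(q',\mathbb Rq)=\frac{|q\wedge q'|}{|q|}\gg\frac1{Q_l}.$$
For $r\ge1$, there are $O(Q_mr^d)$ vectors $q'$ within distance $r$ of $\mathbb Rq$. Treat distances at most $1$ together and split the rest dyadically. Since $d\ge2$,
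$$\sum_{u':\ \varphi>0}\frac1\varphi\ll Q_m\Big(Q_mQ_l+\sum_{0\le j\le m}Q_m2^{j(d-1)}\Big)\ll Q_m^n .$$
Together with (13) and $\#P_l\ll Q_l^n$, this proves (10). ∎

### 5.4 Full measure

We first show that the first moment equidistributes. For continuous functions $\psi_i$ and $\psi=\prod_i\psi_i(A_i)$, we claim
$$\frac{\mathbb E[\psi X_l]}{\mathbb EX_l}\longrightarrow\mathbb E\psi\qquad(l\to\infty).\tag{14}$$

For a unit vector $u$, put
$$\Psi_{i,l,b}(u)=\mathbb E\big[\psi_i(A_i)\ \big|\ |u\cdot\beta_i(b)|\le w_l\big].$$
The probability of the conditioning event does not depend on $u$ or $b$. By Fubini's theorem, the mean of $\Psi_{i,l,b}$ over the sphere is $\mathbb E\psi_i$. For $R\in\mathrm{SO}(n)$, right invariance gives
$$\Psi_{i,l,b}(Ru)=\mathbb E\big[\psi_i(A_iR^{-1})\ \big|\ |u\cdot\beta_i(b)|\le w_l\big].$$
So the functions $\Psi_{i,l,b}$ are uniformly bounded and equicontinuous. By Arzelà–Ascoli, the equidistribution of $P_{i,l}$ is uniform over this family. Hence, uniformly in $b$,
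$$\frac{\mathbb E[\psi_i(A_i)N_{i,l}(b)]}{\mathbb EN_{i,l}(b)}=\frac1{\#P_{i,l}}\sum_{u\in P_{i,l}}\Psi_{i,l,b}(u)\longrightarrow\mathbb E\psi_i .$$
Multiplying over $i$ and integrating over $U$ proves (14).

Now set
$$Z_J=\frac{\sum_{l\le J}X_l}{\sum_{l\le J}\mathbb EX_l}.$$
Since $\sum\pi_l=\infty$, Lemma 8 shows that $(Z_J)$ is bounded in $L^2$. By (14), $\mathbb E[\psi Z_J]\to\mathbb E\psi$ for a family of $\psi$ whose span is dense in $L^2$. Thus $Z_J\to1$ weakly in $L^2$.

Let $\mathcal E$ be the event that only finitely many $X_l$ are positive. On $\mathcal E$ we have $Z_J\to0$ pointwise. Boundedness in $L^2$ gives uniform integrability, so $\mathbb E[\mathbf 1_{\mathcal E}Z_J]\to0$. By weak convergence, the same limit equals $\mathbb P(\mathcal E)$. This proves (8) and completes the proof of Theorem 1. ∎

## 6. Obstructions

Write $F=\bigcup_{i=1}^k(\Lambda_i+g_i)$. Part (a) of Theorem 4 quantifies the theorem of Bambah and Woods [BW] that a finite union of grids misses convex bodies of arbitrarily large volume.

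### Proof of Theorem 4(a)

Any $d$ vectors are orthogonal to a common unit vector. So any $d$ or fewer lattices have $(Q,T)$-resonances with $Q$ fixed and $T$ arbitrary. By Lemma 6(b), this proves the first assertion.

For $j\ge d$ put $\alpha_j=(1-n^{d-j})/d$. Then $\alpha_d=0$, $\alpha_{j+1}=(1+\alpha_j)/n$ and $1/\alpha_k=\gamma$. We show by induction on $j$ that, for a constant $C_j$ and arbitrarily large $T$, the lattices $\Lambda_1,\dots,\Lambda_j$ have a $(C_jT^{\alpha_j},T/C_j)$-resonance. The case $j=k$ and Lemma 6(b) then prove (a). The case $j=d$ was shown above.

Take such a resonance $b,q_1,\dots,q_j$. Put $Q=T^{\alpha_j}$ and $X=T^{\alpha_{j+1}}$, so that $Q\le X$ and $X^n=QT$. Minkowski's convex body theorem gives a nonzero $q\in\Lambda_{j+1}^*$ with
$$|q|\le X,\qquad |q\cdot b|\ll X^{-d}.$$
Set $H=\max(Q,|q|)$ and $T'=X^dH/Q=TH/X$. Then $X^d\le T'\le T$.

If $|q|\le Q$, take $b'=b$; in this case $T'=X^d$. Otherwise let $b'$ be a unit vector orthogonal to $q$ and nearest to $b$, so that $|b'-b|\ll X^{-d}/H=1/(QT')$.

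In both cases, each of $q_1,\dots,q_j,q$ has length $O(H)$ and inner product $O(1/T')$ with $b'$. Since $H\le X$ and $\alpha_{j+1}\le1$,
$$(T')^{\alpha_{j+1}}=X(H/X)^{\alpha_{j+1}}\ge H.$$
As $T'\to\infty$ with $T$, this completes the induction. ∎

### Proof of Theorem 4(b)

If $\Lambda_i^*\cap\Lambda_j^*=\{0\}$, then $\Lambda_i+\Lambda_j$ is dense and $F$ is not uniformly discrete (compare [ASW, Proposition 2.1]). So the two-dimensional $\mathbb Q$-spaces $W_i=\mathbb Q\Lambda_i^*$ have pairwise nonzero intersections. If they all share a nonzero vector, Lemma 6(b) gives $V_F(\varepsilon)=\infty$ for small $\varepsilon$.

Otherwise, after relabelling, $W_1\cap W_2$ is a line $\ell$ and $W_3\not\supset\ell$. Every $W_i$ not containing $\ell$ meets $W_1$ and $W_2$ in distinct lines, so it lies in $W_1+W_2$. Every $W_i$ containing $\ell$ meets $W_3$ in another line, so it too lies in $W_1+W_2$. Hence the group $\sum_i\Lambda_i^*$ has rank three.

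Choose an isomorphism from $\mathbb Z^3$ onto this group and extend it to a linear surjection $P:\mathbb R^3\to\mathbb R^2$. Let $e$ be a unit vector in $\ker P$. Let $a_i\in\mathbb Z^3$ be a nonzero normal to the rational plane corresponding to $W_i$. After replacing $a_i$ by a multiple, we have $P(z\times a_i)\in\Lambda_i^*$ for all $z\in\mathbb Z^3$.

For large $Z$, Minkowski's theorem gives a nonzero $z\in\mathbb Z^3$ with $|z|\le Z$ and $|z\cdot e|\ll Z^{-2}$. Write
$$z=(z\cdot e)e+P^{\mathsf T}v,\qquad v\in\mathbb R^2.$$
Then $|v|\asymp|z|$.

Put $m_i=z\times a_i$ if this is nonzero. Otherwise let $m_i$ be a fixed nonzero integer vector with $Pm_i\in\Lambda_i^*$. In either case $m_i\perp z$, $|m_i|\ll|z|$ and $0\ne Pm_i\in\Lambda_i^*$. With $b=v/|v|$,
$$|Pm_i\cdot b|=\frac{|z\cdot e|\,|m_i\cdot e|}{|v|}\ll Z^{-2}.$$
So for a constant $C$ there is a $(CZ,Z^2/C)$-resonance for every large $Z$. Lemma 6(b) finishes the proof. ∎
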